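\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{shuffle}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\Words}{\mathbb{W}}
\newcommand{\Packed}{\mathbb{W}_{\sfP}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\WP}{\bfW_{\sfP}}
\newcommand{\hWP}{\hat{\bfW}_{\sfP}}
\newcommand{\KP}{\bfK_{\sfP}^{(\sim)}}
\newcommand{\hKP}{\hat{\bfK}_{\sfP}^{(\sim)}}
\newcommand{\htimes}{\mathbin{\hat\otimes}}
\newcommand{\antipode}{\mathtt{S}}
\newcommand{\id}{\mathrm{id}}
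\newcommand{\fl}{\operatorname{fl}}
\newcommand{\QSym}{\mathsf{QSym}}
\newcommand{\hQSym}{\widehat{\mathsf{Q}}\mathsf{Sym}}

\begin{document}

\title{Class functions and Hopf algebras of packed words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Marberg's classification of the word relations whose
equivalence classes span linearly compact Hopf algebras under shifted shuffling and
deconcatenation. The proof reads a series of words as a function on words.
One counting lemma then handles the product and coproduct, and one induction on the
largest letter handles the antipode. No dual bialgebra, filtration, or existence theorem
for antipodes is needed. The argument applies over any field, whether or not the
relation preserves length.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Words whose letters fill out an initial segment of the positive integers are called
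\emph{packed}. They can be multiplied by shifted shuffling and comultiplied by
deconcatenation, and the result is a graded Hopf algebra $\WP$, dual to the word
quasi-symmetric functions. We recall these operations in Section~\ref{word-sect}.

Given an equivalence relation $\sim$ on packed words, one can ask whether the class sums
$\kappa_E=\sum_{w\in E}w$ span a Hopf subalgebra. When $\sim$ preserves length, sufficient
conditions for this and for related problems appear in work of Giraudo \cite{Giraudo},
Priez \cite{Priez}, and Novelli and Thibon \cite{NT}, building on ideas of Hivert and
Nzeutchap. Tang \cite{Tang} has recently studied an analogous construction for
permutation statistics. The relations that arise in $K$-theory \cite{LP,PP} do not preserve
length and have infinite classes. For these one must work in the linearly compact space
$\hWP$ of all formal series of packed words, and consider the subspace $\hKP$ of arbitrary
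linear combinations of the $\kappa_E$.

The main theorem of Marberg's paper \cite[Theorem 5.10]{Marberg} answers the question in
this generality: $\hKP$ is a Hopf subalgebra of $\hWP$ exactly when $\sim$ satisfies two
combinatorial conditions, in which case $\sim$ is called \emph{$\sfP$-algebraic}.
Our purpose is to give a simpler proof of this result, which is Theorem~\ref{main-thm} below.

The proof in \cite{Marberg}, which is the only one that we know, first compares
coefficients to decide when $\hKP$ is a sub-bialgebra. Most of it is then concerned with
the antipode. One passes to a dual bialgebra whose basis is the set of classes, computes its
product and coproduct, and filters it by the length of a shortest representative.
After checking that this bialgebra is filtered and connected, one gets an antipode from
Takeuchi's formula \cite{Takeuchi}. Finally one realizes the bialgebra as a quotient
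and dualizes back. Relations that preserve length are treated by a separate appeal to the
theory of graded connected bialgebras.

All of these steps concerning the antipode can be dropped. The space $\hKP$ consists of the
functions on packed words that are constant on classes. If the antipode axiom is evaluated at
a single word $w$, it becomes a recursion on the \emph{largest letter} of $w$. Unlike the
length, the largest letter is the same for all words in a class. The two conditions in the
theorem then say precisely what is needed to match the recursions for two equivalent words,
term by term.

The ingredients are elementary and have precedents. Our treatment of the product and
coproduct is the coefficient comparison of \cite{Marberg} (see also \cite[Theorem 2.1]{NT}),
reduced to a single lemma. Solving the antipode axiom recursively goes back to Milnor and
Moore \cite{MM}, and it is known that a connected grading of the coalgebra alone is enough
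for an antipode to exist \cite{GaoGuo,Takeuchi}. We use none of these results.
Our contribution is to run the recursion on the values of a class function,
with the largest letter as the parameter.

Section~\ref{prelim-sect} fixes notation and, for completeness, verifies the
standard fact that $\hWP$ is a Hopf algebra. In Section~\ref{wr-sect} we prove the
classification, along with its two companions for arbitrary words
\cite[Theorems 5.5 and 5.7]{Marberg}. We also observe that the standing hypothesis on $\sim$
in the packed case is automatic (Corollary~\ref{any-cor}).
Section~\ref{cb-sect}, which is independent of Section~\ref{wr-sect}, notes that
comparing coefficients also gives the terminal properties of quasi-symmetric
functions proved in \cite{Marberg}.

\section{Preliminaries}\label{prelim-sect}

Throughout, $\kk$ is an arbitrary field, $\NN=\{0,1,2,\dots\}$, and $[n]=\{1,2,\dots,n\}$.

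\subsection{Linearly compact spaces}

For a set $X$, let $\kk^X$ be the space of all functions $X\to\kk$, with the product of the
discrete topologies. We identify $f\in\kk^X$ with the series $\sum_{x}f(x)\,x$.
These are the \emph{linearly compact} vector spaces; see \cite[\S3]{Marberg} for background.
The completed tensor product is $\kk^X\htimes\kk^Z=\kk^{X\times Z}$, with
$(f\otimes g)(x,z)=f(x)g(z)$. A linear map $T:\kk^X\to\kk^Y$ is continuous when each value
$(Tf)(y)$ is a fixed finite linear combination of values of $f$, and then
\begin{equation}\label{slice-eq}
\bigl((T\htimes\id)F\bigr)(y,z)=\bigl(T\,F(\,\cdot\,,z)\bigr)(y)
\qquad\text{for }F\in\kk^{X\times Z}.
\end{equation}

Linearly compact coalgebras, bialgebras, and Hopf algebras are defined by the usual axioms,
with continuous maps and with $\htimes$ in place of $\otimes$. We write
$\nabla,\iota,\Delta,\epsilon,\antipode$ for the product, unit, coproduct, counit, and antipode.
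A closed subspace $K$ is a \emph{sub-bialgebra} if it contains the unit and has
$\nabla(K\htimes K)\subset K$ and $\Delta(K)\subset K\htimes K$.
It is a \emph{Hopf subalgebra} if in addition $\antipode(K)\subset K$.

\subsection{Word bialgebras}\label{word-sect}

A \emph{word} is a finite sequence $w$ of positive integers. Its largest letter is $\max(w)$,
where $\max(\emptyset)=0$. We write $w\cap I$ for the subword of letters in $I$, and
$w\uparrow m$ and $w\downarrow m$ for the results of adding $m$ to and subtracting $m$ from
every letter. For $m\in\NN$ let
\[
w_{\le m}=w\cap[m]
\qquad\text{and}\qquad
w_{>m}=(w\cap\{m+1,m+2,\dots\})\downarrow m.
\]
For example, $w=31423$ has $w_{\le2}=12$ and $w_{>2}=121$.
The \emph{flattening} $\fl(w)$ is obtained by replacing the $i$th smallest of the distinct
letters of $w$ by $i$, and $w$ is \emph{packed} if $\fl(w)=w$. If $w$ is packed and
$m\le\max(w)$, then $w_{\le m}$ and $w_{>m}$ are packed and $\max(w_{\le m})=m$.

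Let $\Packed$ be the set of packed words, and set $\WP=\kk\Packed$ and $\hWP=\kk^{\Packed}$.
The unit of these spaces is $\emptyset$, the counit is $f\mapsto f(\emptyset)$, and the product and
coproduct are given on words by
\[
\nabla(u\otimes v)=u\shuffle(v\uparrow\max(u))
\qquad\text{and}\qquad
\Delta(w)=\sum_{w=\tilde u\tilde v}\fl(\tilde u)\otimes\fl(\tilde v),
\]
where $\shuffle$ is the shuffle product. For $u,v\in\Packed$ let $D(u,v)$ be the finite set of
packed words $\tilde u\tilde v$ with $\fl(\tilde u)=u$ and $\fl(\tilde v)=v$. Its elements are the
\emph{$(u,v)$-destandardizations} of \cite{Marberg}. In terms of functions, the definitions read
\begin{equation}\label{ops-eq}
(\nabla F)(w)=\sum_{m=0}^{\max(w)}F(w_{\le m},w_{>m})
\qquad\text{and}\qquad
(\Delta f)(u,v)=\sum_{w\in D(u,v)}f(w).
\end{equation}

Define $f_v\in\hWP$ by $f_v(u)=(\Delta f)(u,v)$, and note that $f_\emptyset=f$.
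By \eqref{slice-eq} and \eqref{ops-eq}, the value at $w$ of
$\nabla\circ(\antipode\htimes\id)\circ\Delta(f)$ is
$\sum_m(\antipode f_{w_{>m}})(w_{\le m})$, and the term with $m=\max(w)$ is $(\antipode f)(w)$.
The antipode axiom $\nabla\circ(\antipode\htimes\id)\circ\Delta=\iota\circ\epsilon$
therefore says that $(\antipode f)(\emptyset)=f(\emptyset)$ and
\begin{equation}\label{rec-eq}
(\antipode f)(w)=-\sum_{0\le m<\max(w)}(\antipode f_{w_{>m}})(w_{\le m})
\qquad\text{for }w\neq\emptyset.
\end{equation}

The next statement is well known (see \cite[\S2]{NT} and \cite[Proposition 3.11]{Marberg}) and
is presupposed by the theorem that we want to prove.

\begin{proposition}
The space $\hWP$ is a linearly compact Hopf algebra. Its structure maps preserve total length,
so they restrict to make $\WP$ a graded Hopf algebra.
\end{proposition}

\begin{proof}
The axioms involving the unit or counit are immediate. Both sides of the associative law
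sum over the ways to cut the alphabet of a word into three intervals. Both sides of the
coassociative law sum over the packed words having three factors with given flattenings.
The identity $\Delta(fg)=\Delta(f)\Delta(g)$, evaluated at $(u,v)$, asks for a bijection from
the pairs $(w,m)$ with $w\in D(u,v)$ and $0\le m\le\max(w)$ to the tuples $(i,j,x,y)$ with
\[
0\le i\le\max(u),\qquad 0\le j\le\max(v),\qquad
x\in D(u_{\le i},v_{\le j}),\qquad y\in D(u_{>i},v_{>j}),
\]
such that $x=w_{\le m}$ and $y=w_{>m}$. Let $i$ and $j$ count the distinct letters $\le m$ in
the two factors of $w$. To invert this, put $m=\max(x)$, write $x$ in the positions where $u$ has
a letter $\le i$ or $v$ has a letter $\le j$, and write $y\uparrow m$ in the other positions.

By recursion on $\max(w)$, formula \eqref{rec-eq} defines $(\antipode f)(w)$ as a linear
combination of the values of $f$ on packed words of the same length as $w$. This gives a continuous,
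length-preserving left convolution inverse of $\id$. Isolating the term $m=0$ in the other
antipode axiom gives a right inverse in the same way, and the two inverses agree by associativity.
\end{proof}

\section{Word relations}\label{wr-sect}

If $X$ is a set with an equivalence relation, then a \emph{class function} is an element of
$\kk^X$ that is constant on each class. These are the arbitrary linear combinations of the
sums $\kappa_E=\sum_{x\in E}x$, and they form a closed subspace $K(X)\cong\kk^{X/\sim}$.
We give $X\times Z$ the componentwise relation, so that $K(X)\htimes K(Z)=K(X\times Z)$.

\begin{lemma}\label{count-lem}
Let $X$ and $Y$ be sets with equivalence relations. Choose a finite set $R(y)\subset X$ for each
$y\in Y$, and let $(Tf)(y)=\sum_{x\in R(y)}f(x)$. Then $T$ maps $K(X)$ into $K(Y)$ if and only
if, for every class $E\subset X$, the number $|R(y)\cap E|$, read in $\kk$, depends only on the
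class of $y$.
\end{lemma}

\begin{proof}
We have $(T\kappa_E)(y)=|R(y)\cap E|$, and if $f=\sum_Ec_E\kappa_E$ then $(Tf)(y)$ is the finite
sum $\sum_Ec_E\,|R(y)\cap E|$.
\end{proof}

Following \cite{Marberg}, we call an equivalence relation $\sim$ on words a \emph{word relation} if
equivalent words have the same set of letters, and \emph{homogeneous} if they also have the same
length. In particular, $\max$ is constant on classes, $\emptyset$ is alone in its class,
and $\Packed$ is a union of classes.

\subsection{$\sfP$-algebraic relations}

Let $\hKP=K(\Packed)$ and let $\KP$ be the subspace of finite linear combinations of the
$\kappa_E$.

\begin{definition}[{\cite[Definition 5.9]{Marberg}}]\label{palg-def}
A word relation is \emph{$\sfP$-algebraic} if it has the following properties for packed words:
\begin{enumerate}
\item[(a)] If $u\sim u'$ and $v\sim v'$, then $|D(u,v)\cap E|=|D(u',v')\cap E|$ in $\kk$ for every class $E$.
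\item[(b)] If $v\sim w$ and $I=\{m+1,\dots,n\}$ with $m,n\in\NN$, then
$(v\cap I)\downarrow m\sim(w\cap I)\downarrow m$.
\end{enumerate}
\end{definition}

Since $(w\cap I)\downarrow m=(w_{\le n})_{>m}$, and since $w_{\le m}$ and $w_{>m}$ are both of this
form, condition (b) is equivalent to
\begin{equation}\label{cut-eq}
v\sim w\quad\Longrightarrow\quad v_{\le m}\sim w_{\le m}\ \text{ and }\ v_{>m}\sim w_{>m}
\qquad\text{for all }m\in\NN.
\end{equation}
This holds trivially for $m\ge\max(w)$.

\begin{theorem}[{\cite[Theorem 5.10]{Marberg}}]\label{main-thm}
For a word relation $\sim$, the following are equivalent:
\begin{enumerate}
\item[(i)] The relation $\sim$ is $\sfP$-algebraic.
\item[(ii)] The space $\hKP$ is a linearly compact sub-bialgebra of $\hWP$.
\item[(iii)] The space $\hKP$ is a linearly compact Hopf subalgebra of $\hWP$.
\end{enumerate}
When $\sim$ is homogeneous, they hold if and only if $\KP$ is a graded Hopf subalgebra of $\WP$.
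\end{theorem}

\begin{proof}
Write $K=\hKP$, and note that $K$ contains the unit $\emptyset$.
We apply Lemma~\ref{count-lem} to the two maps in \eqref{ops-eq}.
With $R(u,v)=D(u,v)$, it says that $\Delta(K)\subset K\htimes K$ if and only if (a) holds.
Next take $R(w)=\{(w_{\le m},w_{>m}):0\le m\le\max(w)\}$. As $\max(w_{\le m})=m$, pairs with
different indices $m$ are never equivalent. Each count in the lemma is therefore $0$ or $1$, and
the counts for $v\sim w$ agree exactly when their $m$th pairs are equivalent for every $m$.
So $\nabla(K\htimes K)\subset K$ if and only if \eqref{cut-eq} holds.
This proves that (i) $\Leftrightarrow$ (ii).

Clearly (iii) implies (ii). Assume (i) and (ii). We show by induction on $n$ that
$(\antipode f)(v)=(\antipode f)(w)$ for all $f\in K$ and all packed words $v\sim w$ with largest
letter $n$. If $n=0$ then $v=w$. Otherwise let $m<n$. Since $\Delta f$ is a class function and
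$v_{>m}\sim w_{>m}$, the functions $f_{v_{>m}}$ and $f_{w_{>m}}$ are one and the same element
$h\in K$. Since $v_{\le m}\sim w_{\le m}$ have largest letter $m$, induction gives
$(\antipode h)(v_{\le m})=(\antipode h)(w_{\le m})$. Thus the sums \eqref{rec-eq} for $v$ and $w$
agree term by term, and (iii) follows.

Finally, let $\sim$ be homogeneous. Then $K=\prod_\ell K_\ell$ and $\KP=\bigoplus_\ell K_\ell$,
where $K_\ell$ is the finite-dimensional space of class functions supported in length $\ell$.
The structure maps are continuous and preserve length, so either space is stable under them
exactly when $\nabla(K_p\otimes K_q)\subset K_{p+q}$,
$\Delta(K_\ell)\subset\bigoplus_{p+q=\ell}K_p\otimes K_q$, and $\antipode(K_\ell)\subset K_\ell$
for all $p,q,\ell$.
\end{proof}

\begin{example}
The series $g=\emptyset+1+11+111+\cdots$ is a class function for every word relation.
It has $\Delta g=g\otimes g$, so $g_v=g(v)g$ and only the term $m=\max(w)-1$ survives in
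\eqref{rec-eq}. Hence $(\antipode g)(w)=(-1)^{\max(w)}$. If $1\sim11\sim111\sim\cdots$, then $g$
is a sum of two class sums, while $\antipode g$ involves infinitely many. So the completion
in (iii) cannot be omitted; compare \cite[\S4]{PP}.
\end{example}

Although Theorem~\ref{main-thm} is stated for word relations, this is no restriction.

\begin{corollary}\label{any-cor}
The class functions of an arbitrary equivalence relation on $\Packed$ form a linearly compact
Hopf subalgebra of $\hWP$ if and only if that relation is the restriction of a
$\sfP$-algebraic word relation.
\end{corollary}

\begin{proof}
Suppose they form a Hopf subalgebra. It contains the constant function $1$ and the unit,
so it contains their difference $y=\sum_{w\ne\emptyset}w$. For $k\geq 1$, the value $y^k(w)$ counts the
ways to cut $[\max(w)]$ into $k$ nonempty intervals. This is $1$ if $\max(w)=k$ and $0$ if
$\max(w)<k$. Equivalent words therefore have the same largest letter, and hence the same set of
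letters. Make each unpacked word equivalent only to itself and apply Theorem~\ref{main-thm},
which also gives the converse.
\end{proof}

\subsection{Algebraic relations}

Let $\Words_n$ be the set of all words with letters in $[n]$. Shuffling $u$ with $v\uparrow m$ and
deconcatenating without flattening define maps
$\nabla:\kk^{\Words_m\times\Words_n}\to\kk^{\Words_{m+n}}$ and
$\Delta:\kk^{\Words_n}\to\kk^{\Words_n\times\Words_n}$, namely
\begin{equation}\label{ops2-eq}
(\nabla F)(w)=F(w_{\le m},w_{>m})
\qquad\text{and}\qquad
(\Delta f)(u,v)=f(uv).
\end{equation}
These maps are assembled in \cite{Marberg} into two objects, each with unit $\emptyset\in\Words_0$.
The first is the graded bialgebra $\bfW=\bigoplus_n\kk\Words_n$. The second is the
\emph{species coalgebroid} $\mathscr W$, whose value on a set $S$ of size $n$ is a direct sum of
copies of $\kk^{\Words_n}$ indexed by the linear orders of $S$. In $\mathscr W$ the coproduct acts
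within each copy, and the product applies $\nabla$ and concatenates the two orders.

Let $\mathscr K^{(\sim)}\subset\mathscr W$ be the subspecies obtained by replacing each copy of
$\kk^{\Words_n}$ by $K(\Words_n)$. It is a \emph{sub-coalgebroid} if it contains the unit and is
stable under the product and coproduct. When $\sim$ is homogeneous, let
$\bfK^{(\sim)}\subset\bfW$ be the span of the class sums in all of the $\Words_n$.

\begin{definition}[{\cite[Definition 5.2]{Marberg}}]
A word relation is \emph{algebraic} if $uv\sim u'v'$ whenever $u\sim u'$ and $v\sim v'$, and
condition (b) of Definition~\ref{palg-def} holds for all words.
\end{definition}

\begin{theorem}[{\cite[Theorems 5.5 and 5.7]{Marberg}}]
A word relation $\sim$ is algebraic if and only if $\mathscr K^{(\sim)}$ is a sub-coalgebroid of
$\mathscr W$. When $\sim$ is homogeneous, this holds if and only if $\bfK^{(\sim)}$ is a graded
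sub-bialgebra of $\bfW$.
\end{theorem}

\begin{proof}
The unit is a class function, so $\mathscr K^{(\sim)}$ is a sub-coalgebroid exactly when the maps
\eqref{ops2-eq} preserve class functions for all $m$ and $n$. Apply Lemma~\ref{count-lem} with the
singletons $R(u,v)=\{uv\}$ and $R(w)=\{(w_{\le m},w_{>m})\}$. The first choice gives the condition
on concatenation and the second gives \eqref{cut-eq}. The homogeneous case follows by splitting
according to length, as in the proof of Theorem~\ref{main-thm}.
\end{proof}

\section{Combinatorial bialgebras}\label{cb-sect}

For a composition $\alpha=(\alpha_1,\dots,\alpha_l)$ let
$M_\alpha=\sum_{i_1<\dots<i_l}x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l}$.
The finite and the arbitrary linear combinations of these series form the bialgebras $\QSym$ and
$\hQSym$, with $\Delta(M_\alpha)=\sum_{\alpha=\beta\gamma}M_\beta\otimes M_\gamma$ and with counit
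the constant term. Let $\zeta_{\QSym}$ be the substitution $x_1=t$, $x_2=x_3=\dots=0$.

The following extends a theorem of Aguiar, Bergeron, and Sottile \cite[Theorem 4.1]{ABS}.
The formula for $\psi$ in the proof is theirs, and its description as an ordered product is a form of
the noncommutative Cauchy identity \cite{GKLLRT}. We only arrange these ideas so as to avoid duality.

\begin{theorem}[{\cite[Theorems 7.4 and 7.8]{Marberg}}]
Let $V$ be a linearly compact coalgebra and let $\zeta:V\to\kk[[t]]$ be a continuous linear map with
$\zeta|_{t=0}=\epsilon$. There is a unique continuous coalgebra morphism $\psi:V\to\hQSym$ with
$\zeta_{\QSym}\circ\psi=\zeta$. If $V$ is a linearly compact bialgebra and $\zeta$ is an algebra
morphism, then so is $\psi$. The same statements hold for graded spaces and graded maps, with
$\kk[t]$ and $\QSym$ as the targets.
\end{theorem}

\begin{proof}
Write $\zeta=\sum_n\zeta_nt^n$ and $\psi=\sum_\alpha c_\alpha M_\alpha$ with continuous functionals
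as coefficients, and let $*$ denote convolution. The conditions on $\psi$ say that
$c_\emptyset=\epsilon$, $c_{\beta\gamma}=c_\beta*c_\gamma$, and $c_{(n)}=\zeta_n$ for $n>0$.
Their unique solution is $c_\alpha=\zeta_{\alpha_1}*\dots*\zeta_{\alpha_l}$.
As $\zeta_0=\epsilon$ is the unit for $*$, the coefficient of $x_1^{a_1}\cdots x_r^{a_r}$ in $\psi$ is
$\zeta_{a_1}*\dots*\zeta_{a_r}$ for all $a_i\in\NN$. Setting $x_i=0$ for $i>r$ thus turns $\psi$ into
$\zeta^{\htimes r}\circ\Delta^{(r-1)}:V\to\kk[[x_1,\dots,x_r]]$, where $\Delta^{(r-1)}$ is the iterated
coproduct. In the bialgebra case this is a composite of algebra morphisms for every $r$, so $\psi$ is an
algebra morphism. In the graded case the same argument applies with $\otimes$ in place of $\htimes$, and
$\psi$ is a graded map into $\QSym$ because $c_\alpha$ vanishes outside degree $\alpha_1+\dots+\alpha_l$.
\end{proof}

\end{document}
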